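# Prime circles of every order, and Hamilton cycles in polynomial sum graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Filz's conjecture of 1982: for every even $n$, the numbers $1,\dots,n$ can be arranged in a circle so that any two neighbours have a prime sum. This was previously known for $n$ beyond an ineffective threshold. We also prove that every row of Kenney's prime pyramid exists. We then solve the corresponding problem, for all large $n$, when the sums must be values of a given polynomial. In particular, for every $k$ and all large $n$, the numbers $1,\dots,n$ can be arranged in a circle so that any two neighbours sum to a $k$th power.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$. For $A\subseteq\mathbb N$, the *sum graph* $G_A(n)$ has vertex set $[n]$, and distinct $x,y$ are adjacent when $x+y\in A$.

**Previous results.** Filz [2] asked whether $[n]$ has, for every even $n$, a circular ordering in which all adjacent sums are prime. Kenney's prime pyramid [8] asks for a linear ordering of this kind that begins with $1$ and ends with $n$. Both problems appear in Guy's book [5, §C1].

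Greenfield and Greenfield [4] showed that the prime sum graph has a perfect matching for every even $n$. Chen, Fu and Guo [1] used bounded gaps between primes to obtain prime circles of infinitely many orders. The strongest result is due to She [12], who obtained prime circles for all sufficiently large even $n$. That proof uses robust expansion and the Gowers uniformity of the primes, and its threshold is ineffective. The full conjecture remained open.

When $A$ is the set of squares, Gerbicz [3] proved that $G_A(n)$ is Hamiltonian for all $n\ge32$, by a computer-assisted recursive construction. The versions for cubes and triangular numbers have also been studied; see the introduction of [14]. We know of no earlier proof, for any $k\ge3$, that the sum graph of the $k$th powers is Hamiltonian for all large $n$.

**New results.** We settle both existence problems for the primes.

**Theorem 1.**

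(a) *For every even $n\ge2$, there is a circular ordering of $[n]$ in which every two adjacent terms have a prime sum.*

(b) *For every $n\ge2$, there is a linear ordering of $[n]$, beginning with $1$ and ending with $n$, in which every two adjacent terms have a prime sum.*

The proof uses only the Rosser–Schoenfeld bounds for Chebyshev's function and the primality of some listed numbers below $10^4$.

For polynomials, we show that the obvious congruence obstructions are the only ones.

**Theorem 2.** *Let $f$ be a nonconstant integer-valued polynomial with positive leading coefficient. Put $A=f(\mathbb N)\cap\mathbb N$ and $g=\gcd\{f(m)-f(0):m\in\mathbb Z\}$. For all sufficiently large $n$, the graph $G_A(n)$ is Hamiltonian if and only if either $g=1$, or $g=2$, $f(0)$ is odd and $n$ is even.*

This follows from a general criterion. Let $sX$ denote the $s$-fold sumset of $X$. Call $A\subseteq\mathbb N$ a *local basis of modulus $g$* if its elements are all congruent modulo $g$ and the following holds. For every $\varepsilon>0$ there are $s\in\mathbb N$ and $c>0$ such that, for all large $x$, the set $X=A\cap[x,(1+\varepsilon)x]$ satisfies
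$$\gcd(X-X)=g\qquad\text{and}\qquad |sX|\ge cx .$$

**Theorem 3.** *Let $A$ be a local basis of modulus $g$. For all sufficiently large $n$, the graph $G_A(n)$ is Hamiltonian if and only if either $g=1$, or $g=2$, the elements of $A$ are odd and $n$ is even.*

**Method.** We build a $2$-regular multigraph from reflections $x\mapsto p-x$ of intervals. Such reflections are the basis of [4], and [1] combines two matchings made from them under a gcd condition. We allow the resulting multigraph to have many cycles, and merge them by the standard operation of exchanging two edges.

For the primes, the key point is that one relation $p+q=r+s$ at each scale supplies all the exchanges needed. The pigeonhole principle provides such a relation, so no information of Goldbach or twin prime type is needed at large scales. For high powers such relations are not expected to exist. There we simulate an exchange by permuting a bounded number of parallel paths, somewhat as sorting networks are used in [6].

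Sections 2–4 prove Theorem 1. Sections 5 and 6 prove Theorems 2 and 3, and are independent of Sections 3 and 4. Intervals of vertices are intervals of integers.

## 2. Merging cycles

Our multigraphs have no loops, and two parallel edges count as a cycle. A *switch* in a multigraph $F$ is a pair of distinct edges $xy,zw$, together with a prescribed replacement $xz,yw$.

Let $\mathcal S$ be a family of switches, no two of which share an edge. Let $\sim$ be the smallest equivalence relation on $V(F)$ under which the ends of each edge are equivalent, and all the ends of the two edges of each switch are equivalent. We call $(F,\mathcal S)$ *linked* if $\sim$ has only one class.

**Lemma 4.** *If $F$ is $2$-regular and $(F,\mathcal S)$ is linked, then performing some of the switches turns $F$ into a single cycle.*

*Proof.* If $F$ has more than one cycle, some switch has its two edges in different cycles. Performing it merges these cycles. The other switches remain available, and together with the new multigraph they are still linked. Repeat. ∎

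## 3. A descent for the prime sum graph

A *prime edge* is a pair of distinct positive integers with prime sum. A switch as above is *prime* if $x+z$ and $y+w$ are prime. For $m\ge0$, put
$$V(m)=\begin{cases}[m],&m\text{ even},\\ [m]\setminus\{1\},&m\text{ odd}.\end{cases}$$

A pair of integers $(a,b)$ is *admissible* if $0\le a\le b$, $b\ge1$, and $a,b$ are not both odd. An admissible pair is *good* if there is a linked pair $(F,\mathcal S)$ on the vertex set $[b]$ such that

- $F$ is the union, with multiplicity, of a perfect matching of $V(a)$ and a perfect matching of $V(b)$, both consisting of prime edges;
- every switch in $\mathcal S$ is prime.

**Lemma 5.** *If $(n,n)$ is good, then Theorem 1(a) holds for $n$. If $n\ge2$ and $(n-1,n)$ is good, then Theorem 1(b) holds for $n$.*

*Proof.* In the first case $F$ is $2$-regular and Lemma 4 applies. In the second, $1$ and $n$ have degree $1$ and all other vertices have degree $2$. Add an extra edge between $1$ and $n$, belonging to no switch. Apply Lemma 4 and then delete the extra edge. ∎

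Let $(a,b)$ be admissible. Let $p,q,r,s$ be odd primes, not necessarily distinct, with
$$p+q=r+s,\qquad p<q,\qquad p<r .$$
Put
$$\alpha=p-1-a,\qquad \beta=q-1-b,\qquad d=q-p,\qquad h=r-p .$$
Note that
$$d=(b-a)+(\beta-\alpha). \tag{1}$$
We call $(p,q,r,s)$ a *descent from $(a,b)$ to $(\alpha,\beta)$* if $0\le\alpha<\beta\le a$ and at least one of the following holds:

**(A)** $h\le\beta-\alpha$ and $q\le2a+1$.

**(B)** $\gcd(d,h)=2$ and
$$\min\{2a+1-p,\ \ 2b+1-q,\ \ a+b+1-r,\ \ a+b+1-s\}\ge d-2 .$$

Since $\alpha\equiv a$ and $\beta\equiv b\pmod 2$, the pair $(\alpha,\beta)$ is then admissible.

**Lemma 6.** *If there is a descent from $(a,b)$ to a good pair $(\alpha,\beta)$, then $(a,b)$ is good.*

*Proof.* Start with the matchings and switches for $(\alpha,\beta)$. Add the edges
$$P_x=\{x,p-x\}\quad(x\in(\alpha,a]\text{ odd}),\qquad Q_x=\{x,q-x\}\quad(x\in(\beta,b]\text{ odd}).$$
These form perfect matchings of $(\alpha,a]$ and $(\beta,b]$. They therefore extend the matchings of $V(\alpha)$ and $V(\beta)$ to matchings of $V(a)$ and $V(b)$.

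Let $J=(\alpha,a]\cap(\beta-h,b-h]$. For odd $x\in J$, the edges $P_x$ and $Q_{x+h}$ form a prime switch, because
$$(p-x)+(x+h)=r,\qquad x+(q-x-h)=s .$$
Add all these switches. No two switches share an edge. All of $[\beta]$ lies in one class, and
$$x\sim x+h\qquad\text{for every odd }x\in J. \tag{2}$$
It remains to show that $[b]$ is a single class.

Suppose (A) holds. If $y\in(\beta,a]$ is odd, then $y-h\in J$, so $y\sim y-h$. Iterating, we find that $y$ is equivalent to an element of $[\beta]$. Each even $y\in(\beta,a]$ is adjacent to the odd number $p-y\le a$. Each $y\in(a,b]$ is adjacent to $q-y\le a$. So there is one class.

Suppose (B) holds. Let $x$ and $x+d$ be odd elements of $(\alpha,b]$. By (1), $x\le a$ and $x+d>\beta$. The edges $P_x$ and $Q_{x+d}$ share the vertex $p-x$, so $x\sim x+d$. Thus odd elements of $(\alpha,b]$ that are congruent modulo $d$ are equivalent.

The minimum in (B) equals $\min(a,b-h)-\max(\alpha,\beta-h)$, which is $|J|$. Hence $J$ meets at least $d/2-1$ of the $d/2$ odd residue classes modulo $d$. Since $\gcd(d,h)=2$, addition of $h$ permutes these classes in a single cycle. Relation (2) supplies all but at most one step of that cycle, so all odd elements of $(\alpha,b]$ are equivalent. Each even element of $(\alpha,b]$ is adjacent to one of them. Finally, $(\alpha,b]$ meets $[\beta]$. ∎

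Call $t$ a *centre* if $t-1$ and $t+1$ are odd primes.

**Lemma 7.** *Let $(a,b)$ be admissible and let $t\le t'\le2a$ be centres. Put $\alpha=t-2-a$ and $\beta=t'-b$. If $0\le\alpha<\beta$, then there is a descent from $(a,b)$ to $(\alpha,\beta)$.*

*Proof.* Take $(p,q,r,s)=(t-1,\,t'+1,\,t+1,\,t'-1)$. Then $h=2$, $q\le2a+1$ and $\beta\le a$. If $\beta-\alpha\ge2$, then (A) holds.

If $\beta-\alpha=1$, then $b-a=d-1$. The first term of the minimum in (B) is at least $q-p=d$. The other three are at least $b-a$, since $r,s\le q\le 2a+1$. So (B) holds. ∎

At large scales, descents come from the pigeonhole principle. Let $\theta(x)=\sum_{p\le x}\log p$. We use the following consequences of [10, Theorem 18] and [11, Theorem 6]:
$$x-2.06\sqrt x<\theta(x)<x\qquad(0<x\le10^8), \tag{3}$$
$$|\theta(x)-x|<x/500\qquad(x\ge2\cdot10^6). \tag{4}$$

**Lemma 8.** *Let $(a,b)$ be admissible, with $a\ge6600$ and $b-a\le a/5$. Then there is a descent from $(a,b)$ to a pair $(\alpha,\beta)$ with $\alpha>4400$ and $\beta-\alpha\le\alpha/5$.*

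*Proof.* Put $y=a/15\ge440$, so that $15y\le b\le18y$. We first show that if $26y\le x\le30y+1$, then $(x-y,x]$ contains more than $\sqrt{y+1}$ primes. Since $1.01\sqrt y>\sqrt{y+1}$, it suffices to prove
$$\theta(x)-\theta(x-y)>1.01\sqrt y\,\log(31y). \tag{5}$$

If $x\le10^8$, then by (3) the left side exceeds $y-11.3\sqrt y$. The inequality
$$\sqrt y-11.3>1.01\log(31y)$$
holds at $y=440$, where its sides are $9.67\ldots$ and $9.61\ldots$. The difference of the two sides increases for $y\ge440$, so (5) follows. If $x>10^8$, then $y>3\cdot10^6$. By (4), the left side of (5) exceeds $y-x/250>y/2$, which again suffices.

It follows that each of the sets of integers
$$X=\{\alpha\in(10y,11y]:a+1+\alpha\text{ is prime}\},$$
$$Y=\{\beta\in(11y,12y]:b+1+\beta\text{ is prime}\}$$
has more than $\sqrt{y+1}$ elements. The elements of $X+Y$ lie in $(21y,23y]$ and all have the same parity. Therefore $|X+Y|\le y+1<|X||Y|$, and there are $\alpha<\alpha'$ in $X$ and $\beta,\beta'\in Y$ with $\alpha+\beta=\alpha'+\beta'$. Take
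$$p=a+1+\alpha,\quad q=b+1+\beta,\quad r=a+1+\alpha',\quad s=b+1+\beta'.$$
Then $0<h=\alpha'-\alpha<\beta-\alpha$ and $q\le30y+1=2a+1$, so (A) holds. Also $4400\le10y<\alpha<\beta\le a$ and $\beta-\alpha<2y<\alpha/5$. ∎

## 4. Proof of Theorem 1

Write $e=b-a$, and put
$$(m_0,m_1,\dots,m_6)=(2,\ 0,\ 0,\ 44,\ 143,\ 99,\ 54).$$
Let $\mathcal R$ be the set of admissible pairs $(a,b)$ that satisfy one of the following:

1. $a\le440$, $e\le6$ and $a\ge m_e$;
2. $441\le a\le6599$ and $e\le E$, where $E$ is read from the row of Table 2 containing $a$;
3. $a\ge6600$ and $e\le a/5$.

The set $\mathcal R$ contains $(n,n)$ for all even $n\ge2$, and $(n-1,n)$ for all $n\ge2$. By Lemma 5, Theorem 1 follows from the next statement.

**Proposition 9.** *Every pair in $\mathcal R$ is good.*

*Proof.* We show directly that ten pairs are good, and that every other pair in $\mathcal R$ has a descent to a pair in $\mathcal R$. A descent decreases the first coordinate, so Lemma 6 and induction complete the proof.

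**The initial pairs.** For each pair below, the displayed path serves as $F$. Its alternate edges form the two matchings, and no switches are needed.

| Pair | Path |
|---|---|
| $(0,1)$ | 1 |
| $(0,2)$ and $(1,2)$ | 1, 2 |
| $(2,4)$ | 3, 2, 1, 4 |
| $(4,6)$ | 5, 2, 3, 4, 1, 6 |
| $(5,6)$ | 1, 4, 3, 2, 5, 6 |
| $(6,8)$ | 8, 5, 2, 3, 4, 1, 6, 7 |
| $(8,10)$ | 9, 8, 5, 2, 3, 4, 1, 6, 7, 10 |
| $(20,22)$ | 22, 19, 18, 13, 4, 9, 8, 5, 12, 1, 2, 11, 6, 7, 10, 3, 20, 17, 14, 15, 16, 21 |
| $(22,24)$ | 24, 17, 20, 21, 16, 13, 4, 9, 8, 5, 12, 1, 2, 11, 6, 7, 10, 3, 14, 15, 22, 19, 18, 23 |

Now let $(a,b)\in\mathcal R$ be any other pair.

**Case 1: $a\le440$ and $e\le1$.** Here $a\notin\{0,1,5\}$, so one of the centres
$$t=4,\ 6,\ 12,\ 18,\ 30,\ 42,\ 72,\ 138,\ 270,\ 522$$
satisfies $t/2\le a\le t-2$. Lemma 7 with $t'=t$ gives a descent to a pair with $\beta-\alpha=2-e\in\{1,2\}$. This pair lies in $\mathcal R$.

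**Case 2: $a\le440$ and $2\le e\le6$.** The pair is covered by a row of Table 1.

*Table 1.*

| $e$ | Range of $a$ | $(p,q,r,s)$ | $d$ | $h$ |
|---|---|---|---|---|
| 2 | 9–12 | (13, 17, 19, 11) | 4 | 6 |
| 2 | 14–18 | (19, 23, 29, 13) | 4 | 10 |
| 2 | 23–36 | (37, 41, 47, 31) | 4 | 10 |
| 2 | 26–42 | (43, 47, 53, 37) | 4 | 10 |
| 2, 3 | 44–78 | (79, 83, 89, 73) | 4 | 10 |
| 2, 3 | 74–126 | (127, 131, 149, 109) | 4 | 22 |
| 2, 3 | 119–228 | (229, 233, 239, 223) | 4 | 10 |
| 2, 3 | 224–438 | (439, 443, 449, 433) | 4 | 10 |
| 2, 3 | 414–440 | (823, 827, 829, 821) | 4 | 6 |
| 4 | 143–216 | (271, 281, 283, 269) | 10 | 12 |
| 4 | 202–324 | (379, 389, 401, 367) | 10 | 22 |
| 4 | 283–440 | (547, 557, 563, 541) | 10 | 16 |
| 6 | 54–100 | (101, 109, 103, 107) | 8 | 2 |
| 5, 6 | 99–146 | (191, 199, 193, 197) | 8 | 2 |
| 5, 6 | 142–224 | (269, 277, 283, 263) | 8 | 14 |
| 5, 6 | 225–386 | (431, 439, 449, 421) | 8 | 18 |
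| 5, 6 | 307–440 | (599, 607, 613, 593) | 8 | 14 |

(Recall that $a$ is even when $e$ is even.) In each row, condition (B) and the inequality $q\le a+b+1$ hold at the smallest listed $a$ and $e$. By monotonicity they hold throughout the row. The latter inequality says that $\beta\le a$.

By (1), $\beta-\alpha=d-e\in\{1,2,3,6\}$. The inequality $\alpha=p-1-a\ge m_{d-e}$ holds at the largest listed $a$, and hence throughout the row. So the row gives a descent to a pair in $\mathcal R$.

**Case 3: $441\le a\le6599$.** We use Table 2.

*Table 2.*

| Range of $a$ | $E$ | Centres | Differences used, besides 0 | $\gamma$ | $\alpha_0$ |
|---|---|---|---|---|---|
| 441–659 | 37 | 810, 822, 828, 858, 882 | 6, 12, 18, 24, 30, 36 | 6 | 149 |
| 660–835 | 37 | 1278, 1290, 1320 | 12, 30, 42 | 18 | 441 |
| 836–1165 | 61 | 1608, 1620, 1668 | 12, 48, 60 | 36 | 441 |
| 1166–1639 | 229 | 2082, 2112, 2142, 2238, 2310 | 30, 60, 72, 96, 126, 156, 168, 198, 228 | 30 | 441 |
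| 1640–2132 | 241 | 2970, 3000, 3120, 3168, 3252 | 30, 48, 84, 120, 132, 150, 168, 198, 252 | 54 | 836 |
| 2133–3577 | 241 | 4020, 4050, 4128, 4218, 4260 | 30, 42, 78, 90, 108, 132, 168, 198, 210, 240 | 36 | 441 |
| 3578–4964 | 997 | 6132, 6300, 6792, 7128 | 168, 336, 492, 660, 828, 996 | 168 | 1166 |
| 4965–6599 | 1320 | 8598, 9042, 9720, 9930 | 210, 444, 678, 888, 1122, 1332 | 234 | 1997 |

Each row has the following properties.

- For every centre $t$ and every $a$ in the row, $t\le2a$ and $t-2-a\ge\alpha_0$.
- Each listed difference is a difference of two centres of the row.
- The list of differences, starting from $0$, has gaps at most $\gamma$ and reaches at least $E-1$.

Choose centres $t\le t'$ in the row so that $t'-t$ is the least listed difference, allowing $0$, that is at least $e-1$. The pair in Lemma 7 then satisfies
$$\alpha\ge\alpha_0,\qquad 1\le\beta-\alpha=t'-t+2-e\le\gamma .$$
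This pair lies in $\mathcal R$. For the first row, this is because $\gamma=6$ and $149\ge\max_e m_e$. For the other rows, it is because $E$ is nondecreasing in $a$ and its value at $\alpha_0$ is at least $\gamma$.

**Case 4: $a\ge6600$.** Apply Lemma 8. The resulting pair lies in $\mathcal R$, since $4964/5<997$ and $6599/5<1320$. ∎

This proves Theorem 1.

## 5. Walks in a local basis

Let $A$ be a local basis of modulus $g$, and let $p\in A$ be large. From now on $p$ and $q$ need not be prime. Constants may depend on $A$ but not on $p$.

A *step* is an element of $p-A$. For integers $x,y$, write $x\to y$ if $y-x$ is a step. Equivalently,
$$x+(p-y)\in A. \tag{6}$$
Every step is a multiple of $g$, and $0$ is a step. The ratio of consecutive elements of $A$ tends to $1$. Hence there is a step of size $(\kappa+o(1))p$, uniformly for $\kappa$ in any compact subset of $(-\infty,1)$.

**Lemma 10.** *Let $I\subset(0,1/2)$ be a nonempty open interval. There are $K,\delta>0$ such that the following holds for all large $p\in A$. For any integers $x,y\in[0,p]$ with $x\equiv y\pmod g$, there is a walk*
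$$x\to x_1\to\dots\to x_t\to y$$
*in which $t\le K$ is odd, every $x_i/p$ lies in $I$, and $|x_i-x_j|\ge\delta p$ for $i\ne j$.*

*Proof.* Let $\xi$ be the midpoint of $I$, and put $\eta=|I|/100$.

*Exact sums.* Let $U$ be the set of steps in $[\eta p,2\eta p]$. By hypothesis, $\gcd(U-U)=g$ and $|sU|\gg p$ for some constant $s$. Put
$$B=(sU-\min sU)/g,\qquad L=\max B .$$
Then $0,L\in B$, $\gcd B=1$, and $|B|\asymp L\asymp p$.

The image $\bar B$ of $B$ in $\mathbb Z/L\mathbb Z$ contains $0$ and generates the group. Kneser's theorem (see [13, Chapter 5]) gives
$$|h\bar B|\ge h|\bar B+\Sigma|-(h-1)|\Sigma|,$$
where $\Sigma$ is the stabiliser of $h\bar B$. If $h\bar B$ is not the whole group, then $\Sigma$ is a proper subgroup. In that case $|\bar B+\Sigma|\ge2|\Sigma|$, and so $|h\bar B|\ge h|\bar B|/2$. Hence, for some constant $h$, the set $hB\subseteq[0,hL]$ meets every residue class modulo $L$.

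Since $0,L\in B$, it follows that $(h+H)B\supseteq[hL,HL]$ for every $H>h$. Choose a constant $H$ with $(H-h)L\ge p$, and put $\ell=s(h+H)$. Then $\ell U$ contains every multiple of $g$ within $p/2$ of some point $z\in[0,2\ell\eta p]$.

Fix a step $v\in[-2\eta p,-\eta p]$ and put $j=\lfloor z/|v|\rfloor\le2\ell$, so that $|z+jv|\le2\eta p$. With $\nu=\ell+j\le3\ell$, we obtain:

$(*)$ Every multiple $m$ of $g$ with $|m|\le\eta p$ is a sum of $\nu$ steps, each of absolute value in $[\eta p,2\eta p]$.

These steps can be ordered so that all partial sums have absolute value at most $2\eta p$. To do so, take a negative step when the current sum is positive, and a positive step otherwise. Once the required sign is exhausted, the sums move monotonically to $m$.

*Choice of steps.* Put $N=5\nu+1$ and $\delta=\eta/(3(15\ell+1)^2)$. Choose *small steps*
$$v_i=(3i\delta+o(1))p\qquad(1\le i\le N).$$
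They exceed $2\delta p$, differ pairwise by more than $2\delta p$, and have sum less than $\eta p$. Next choose steps $w_0,w_1,w_2$, in this order, with
$$x+w_0=(\xi+o(1))p,\qquad w_1=(10\eta+o(1))p,$$
$$m:=y-x-w_0-w_1-w_2-\sum_{i=1}^N v_i=o(p).$$
By $(*)$, write $m=u_1+\dots+u_\nu$, with the terms ordered as above.

*Ordering the steps.* Start at $x$ and take the step $w_0$. For $i=1,\dots,\nu$, take an unused small step followed by $u_i$. Choose the small step so that both new points are at distance at least $\delta p$ from all earlier internal points of the walk.

This is possible. There are fewer than $2\nu$ earlier internal points, each excludes at most two small steps, and fewer than $\nu$ small steps have been used. The two new points are at least $\eta p\ge\delta p$ apart from each other. All the internal points so far lie within $(3\eta+o(1))p$ of $\xi p$.

Now take $w_1$, followed by all the remaining small steps. The new points increase with gaps greater than $2\delta p$, and they lie between $(\xi+10\eta-o(1))p$ and $(\xi+11\eta+o(1))p$. The final step $w_2$ ends at $y$. The number of internal points is $\nu+N+2=6\nu+3$, which is odd and bounded. ∎

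**Lemma 11.** *Let $0<\varepsilon<1/2$. There are $K,\delta>0$ such that, for all large $p\in A$, there are a set of integers $\Lambda\subseteq[0,\varepsilon p]$ containing $0$ and $2$, and permutations $\rho_1,\dots,\rho_T$ of $\Lambda$, with the following properties:*

1. *$|\Lambda|\le K$ and $T\le K$;*
2. *distinct elements of $\Lambda$ differ by at least $\delta p$, except for the pair $0,2$;*
3. *$\lambda\to\rho_i(\lambda)$ for every $\lambda\in\Lambda$ and every $i$;*
4. *$\rho_T\circ\dots\circ\rho_1$ is the transposition $(0\ 2)$;*

*provided that $g\le 2$.*

*Proof.* Apply Lemma 10 to three intervals whose closures are disjoint and lie in $(0,\varepsilon)$. This gives walks from $0$ to $2$, from $2$ to $0$, and from $0$ to $0$. Let $\Lambda$ be the set of their points. It has bounded size and satisfies property 2.

The first two walks define a cyclic permutation $\sigma=(0\ a_1\ \dots\ a_j)$, and the third defines $\tau=(0\ b_1\ \dots\ b_t)$. Their supports cover $\Lambda$ and meet only in $0$. Both satisfy property 3, since $0$ is a step.

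The commutator $\sigma\tau\sigma^{-1}\tau^{-1}$ is the $3$-cycle $(0\ a_1\ b_1)$. Its conjugates by powers of $\sigma$ and of $\tau$ are $3$-cycles whose supports form a connected hypergraph on $\Lambda$. They therefore generate the alternating group. Since $t$ is odd, $\tau$ is an odd permutation, so $\sigma$ and $\tau$ generate the symmetric group on $\Lambda$. Hence $(0\ 2)$ is a product of at most $|\Lambda|!$ factors, each equal to $\sigma$ or $\tau$. ∎

## 6. Proofs of Theorems 3 and 2

### Proof of Theorem 3

Suppose the elements of $A$ are congruent to $c$ modulo $g$. For each $x$, the vertices congruent to $x$ or $c-x$ form a union of components of $G_A(n)$. So for $n\ge3$ the graph is disconnected if $g\ge3$, or if $g=2$ and $c$ is even. If $g=2$ and $c$ is odd, the graph is bipartite, so a Hamilton cycle requires $n$ to be even. This proves necessity.

Now assume the stated conditions and let $n\to\infty$. For each $\varepsilon>0$ and all large $x$, the set $A\cap[x,(1+\varepsilon)x]$ contains an odd number. Let $p$ be the least odd element of $A$ with $p\ge n+2$, and put $u=p-n-1$. Let $q$ be the least odd element of $A$ with $q\ge p+u+4$, and put $d=q-p$. Then
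$$d\text{ is even},\qquad 1\le u\le d-4,\qquad d=o(p).$$
Call $x$ *low* if $u<x<p/2$. The interval $(u,n]$ consists of the low vertices $x$ and their reflections $p-x$.

**Step 1: a $2$-regular multigraph.** Take the perfect matching of $(u,n]$ by edges with sum $p$, and the perfect matching of $(u+d,n]$ by edges with sum $q$. In their union, the vertices of $[u]$ have degree $0$, those of $(u,u+d]$ have degree $1$, and all others have degree $2$.

Use Lemma 10 to choose two walks:

- a walk from $0$ to $p-u-1=n$, with $I=(0.1,0.2)$;
- a walk from $u$ to $p-u-d-1$, with $I=(0.3,0.4)$.

When $g=2$ the congruence conditions hold, because $n$ and $d$ are even and $p$ is odd. Translate the first walk by each $j\in[u]$, and the second by each $j\in[d/2]$. For every resulting walk $x_0\to x_1\to\dots\to x_{t+1}$,

- delete the edges $\{x_i,p-x_i\}$ for $1\le i\le t$;
- add the edges $\{x_i,p-x_{i+1}\}$ for $0\le i\le t$.

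The internal points of all these translates are low. They are also distinct, by the separation in Lemma 10 and because $d=o(p)$. So no edge is deleted twice. The added edges are not loops, and they belong to $G_A(n)$ by (6).

Each operation raises the degrees of $x_0$ and $p-x_{t+1}$ by one, counted with multiplicity, and preserves all other degrees. For translates of the first walk, these two vertices are $j$ and $u+1-j$. For translates of the second, they are $u+j$ and $u+d+1-j$. We therefore obtain a $2$-regular multigraph $F$ on $[n]$, all of whose edges are edges of $G_A(n)$.

The low vertices $x$ whose edge $\{x,p-x\}$ was deleted form boundedly many intervals, which we call *cuts*. Each cut has at most $d-2$ elements. Call the remaining maximal intervals of low vertices *stretches*. By the separation in Lemma 10, every stretch has length at least $3\varepsilon p$, for some constant $\varepsilon\in(0,1/2)$.

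No edge of the matching with sum $q$ was deleted. Thus $\{p-x,x+d\}$ is an edge of $F$ for every low $x$, and
$$x,\ \ p-x,\ \ x+d\quad\text{is a path in }F\text{ whenever }x\text{ lies in a stretch}. \tag{7}$$

**Step 2: simulated switches.** Take $\Lambda$ and $\rho_1,\dots,\rho_T$ from Lemma 11 for this $\varepsilon$, and put
$$D=\Lambda+\{0,d,\dots,Td\}.$$
The numbers $\lambda+id$ occurring here are distinct, by property 2 and because $2<d=o(p)$.

Suppose $z+D$ lies in a stretch. By (7), for each $\lambda\in\Lambda$ there is a path in $F$ from $z+\lambda$ to $z+\lambda+Td$ whose edge sums alternate between $p$ and $q$. These paths are vertex-disjoint. We call them the *wires* of the *gadget at $z$*.

The gadget can be rewired as follows. For every $\lambda\in\Lambda$ and $0\le i<T$, replace the edge with sum $p$ at $z+\lambda+id$ by
$$\{\,z+\lambda+id,\ \ p-(z+\rho_{i+1}(\lambda)+id)\,\}.$$
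This is an edge of $G_A(n)$ by property 3. After this edge, the next edge with sum $q$ leads to $z+\rho_{i+1}(\lambda)+(i+1)d$. So the result is a family of disjoint paths covering the same vertices as the wires. By property 4, the paths starting at $z$ and $z+2$ have exchanged their final vertices, and all other pairs of ends are unchanged.

In each stretch, we choose one gadget for each residue class of $z$ modulo $d$, so that all the gadgets are vertex-disjoint. This can be done greedily. Gadgets at $z$ and $z'$ can meet only if $z-z'\in D-D$. Once the class of $z$ is fixed, each element of $D-D$ determines the class of $z'$, and so excludes at most one value of $z$. Thus only $O(1)$ positions are excluded, while at least $\varepsilon p/d-1\to\infty$ positions are available. Gadgets in different stretches are automatically disjoint.

Replace every wire by a single edge joining its ends. This gives a $2$-regular multigraph $F^*$. Rewiring a gadget corresponds to a switch in $F^*$, and no two of these switches share an edge. If they make $F^*$ linked, then Lemma 4 produces a single cycle, which expands to a Hamilton cycle of $G_A(n)$.

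**Step 3: linkedness.** Let $\sim$ be the equivalence relation on $[n]$ generated by the edges of $F$ and by $z\sim z+2$ for each chosen gadget. We must show that it has one class.

By (7), elements of one stretch that are congruent modulo $d$ are equivalent. The gadgets then show that elements of one stretch with the same parity are equivalent. If $x$ is one of the last two elements before a cut, then $x+d$ lies in the next stretch, and $x\sim x+d$. Hence any two elements of stretches that have the same parity are equivalent.

The numbers $x=(p-1)/2$ and $x'=x+1-d$ lie in the last stretch and have opposite parities. By (7),
$$x\sim x+d=p-x'\sim x'.$$
So all elements of stretches, together with their reflections, lie in one class.

If $x$ lies in a cut, then $x-d$ and $x+d$ lie in stretches. We have $x\sim x-d$ by (7), and $p-x$ is adjacent to $x+d$. Thus $(u,n]$ lies in one class. Finally, every vertex of $[u]$ has a neighbour in $(u,n]$. ∎

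### Proof of Theorem 2

By Theorem 3, it suffices to show that $A$ is a local basis of modulus $g$. Let $k=\deg f$, fix $\varepsilon>0$, and put $X=A\cap[x,(1+\varepsilon)x]$. For large $x$, the set $X$ consists of the values of $f$ on an interval of $\gg_{f,\varepsilon}x^{1/k}$ positive integers, all of size $O_{f,\varepsilon}(x^{1/k})$.

By Newton's interpolation formula, the differences among any $k+1$ consecutive values of $f$ have greatest common divisor $g$. Hence $\gcd(X-X)=g$.

We use the classical upper bound in Waring's problem for polynomials, which follows from the circle method or from Linnik's elementary method; see [7, Chapter 3] and [9, Chapters 11–12]. It states that there is an $s$ such that, uniformly in $N$ and $P\ge1$, the number of integer solutions of
$$f(m_1)+\dots+f(m_s)=N,\qquad 1\le m_i\le P,$$
is $O_f(P^{s-k})$. Therefore
$$|sX|\gg_{f,\varepsilon}\frac{x^{s/k}}{x^{(s-k)/k}}=x,$$
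as required. ∎

Taking $f(m)=m^k$, for which $g=1$, gives the statement about $k$th powers in the abstract.
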